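\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dz}{\,\mathrm dz}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}
\begin{document}
\title[Mixed-norm estimates for parabolic $p$-Laplacian systems]{The exact range of mixed-norm Calder\'on--Zygmund estimates for parabolic $p$-Laplacian systems with non-divergence data}
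\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K40, 35K65, 35K67, 35B65}
\keywords{parabolic systems, gradient estimates, mixed norms, Lorentz spaces}

\begin{abstract}
We study parabolic $p$-Laplacian systems, $1<p<\infty$, with coefficients that are measurable in time and VMO in space. We give a necessary and sufficient condition on the four exponents under which a source in $L^r_tL^q_x$ produces a gradient in $L^\sigma_tL^s_x$, and we classify the corresponding homogeneous inequalities on the whole space. For sources in $L^q$, or in a Lorentz space, we identify the optimal rearrangement-invariant space for the gradient. For $L^q$-sources it is strictly smaller than the Lebesgue space obtained by Andrade, B\"ogelein, Duzaar and Moring. The proofs rest on a superlevel estimate that involves only $L^1$-averages of the source, and on a two-parameter fractional maximal operator.
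\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
Let $E\subset\R^N$ be open and $E_T=E\times(0,T)$. We consider weak solutions $u\colon E_T\to\R^k$ of
\begin{equation}\label{sys}
\partial_tu-\Div\big(a(x,t)|Du|^{p-2}Du\big)=f,\qquad 1<p<\infty .
\end{equation}
The coefficient is always measurable, with $0<C_o\le a\le C_1$. We call it \emph{VMO in $x$} if
\[
a^\sharp(R):=\sup_{\substack{Q_{\rho,\tau}(z_o)\Subset E_T\\ \rho\le R,\ \tau\le R^2}}\fint_{Q_{\rho,\tau}(z_o)}\big|a-(a)_{B_\rho(x_o)}(t)\big|\dz\longrightarrow0\qquad\text{as }R\downarrow0 .
\]
Here $(a)_B(t)$ is the mean of $a(\cdot,t)$ over $B$; further notation is in Section~\ref{S:2}.

For $p>\frac{2N}{N+2}$ and coefficients that are VMO in $(x,t)$, Andrade, B\"ogelein, Duzaar and Moring \cite{ABDM} proved that
\begin{equation}\label{old}
f\in L^q_\loc\ \Longrightarrow\ Du\in L^s_\loc,\qquad\text{whenever }\ s=\frac{q\,(N(p-1)+p)}{N+2-q}\in(p,\infty).
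\end{equation}
We determine what happens when space and time carry different exponents. We write $L^rL^q$ for $L^r_t(L^q_x)$ and put
\[
\kappa_\theta:=p-1+(2-p)\theta,\qquad q_o:=\frac{N(2-p)}p,\qquad s_o:=\max\Big\{p,\frac{N(2-p)}2\Big\},
\]
\[
m_o:=0\ \text{ if }p>\tfrac{2N}{N+1},\qquad m_o:=1\ \text{ if }p\le\tfrac{2N}{N+1}.
\]
Thus $s_o=p$ for $p\ge\frac{2N}{N+2}$, and in this range we call every local weak solution \emph{admissible}. For $p<\frac{2N}{N+2}$ a local weak solution is called admissible if $u\in L^{q_o}_\loc(E_T)$.

\begin{theorem}\label{thm:main}
Let $p>1$, $1<q,r\le\infty$ and $s_o<s,\sigma<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] Whenever $a$ is VMO in $x$ and $f\in L^rL^q$ locally in $E_T$, every admissible solution of \eqref{sys} satisfies $Du\in L^\sigma L^s$ locally in $E_T$.
\item[(ii)] There exists $\theta\in[0,\frac12]$ such that
\begin{equation}\label{H}
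\frac{\kappa_\theta}s\ge\frac1q-\frac{1-2\theta}N\qquad\text{and}\qquad\frac{\kappa_\theta}\sigma\ge\frac1r-\theta .
\end{equation}
\end{enumerate}
Moreover, assume \eqref{H}, now with arbitrary $s,\sigma\in(m_o,\infty)$. Then there are $\eps_o,C>0$, depending only on $N,k,C_o,C_1$ and the exponents, such that every local weak solution satisfies
\begin{equation}\label{est}
[Du]_{L^\sigma L^s(Q_{R/2})}\le C\Lambda+C\,[Rf]_{L^rL^q(Q_R)}^{1/\kappa_\theta}
\end{equation}
on every $Q_R\Subset E_T$ with $a^\sharp(R)\le\eps_o$. Here $[g]_X:=\|g\|_X/\|1\|_X$. For $p>\frac{2N}{N+2}$ one may take
\begin{equation}\label{La}
\Lambda=1+\Big[\fint_{Q_R}|Du|^p\dz\Big]^{d/p},\qquad d:=\max\Big\{\frac p2,\frac{2p}{p(N+2)-2N}\Big\}.
\end{equation}
For every $p>1$ and every exponent $b>\max\{1,p-1,q_o\}$ one may take
\begin{equation}\label{Lb}
\Lambda=1+\Big[\fint_{Q_R}\Big|\frac uR\Big|^b\dz\Big]^{1/e},\qquad e:=\min\Big\{b+2-p,\frac p2(b-q_o)\Big\}.
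\end{equation}
\end{theorem}

The implication \eqref{old} is the case $q=r$, $s=\sigma$, $\theta=\frac1{N+2}$. The choice $\theta=0$ puts the whole gain into space: for $q<N$ and $r<\infty$ it gives $|Du|^{p-1}\in L^rL^{Nq/(N-q)}$, with the exponent of the elliptic theory. The choice $\theta=\frac12$ puts the whole gain into time: for $r<2$ and $q<\infty$ it gives $|Du|^{p/2}\in L^{2r/(2-r)}L^q$.

The conclusion of \eqref{old} can also be strengthened without changing the assumption on $f$. We denote by $L^{q,\gamma}$ the Lorentz spaces in space-time and by $g^*$ the decreasing rearrangement of $g$.

\begin{theorem}\label{thm:lor}
Let $p>1$, $1<q<N+2$ and $0<\gamma\le\infty$. Put
\[
\kappa:=\frac{N(p-1)+p}{N+2},\qquad s:=\frac{q\,(N(p-1)+p)}{N+2-q},
\]
and assume $s>s_o$.
\begin{enumerate}
\item[(i)] If $a$ is VMO in $x$ and $f\in L^{q,\gamma}_\loc(E_T)$, then every admissible solution satisfies $Du\in L^{s,\kappa\gamma}_\loc(E_T)$.
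\item[(ii)] For every $g\in L^{s,\kappa\gamma}(0,1)$ there is a compactly supported admissible solution, with $a\equiv1$ and $f\in L^{q,\gamma}$, such that $|Du|^*\ge g^*$ near $0$.
\end{enumerate}
\end{theorem}

Hence $L^{s,\kappa\gamma}$ is the smallest rearrangement-invariant space for which (i) holds. For $f\in L^q_\loc$ we get $Du\in L_\loc^{s,\kappa q}$, and $L^{s,\kappa q}\subsetneq L^s$ because $\kappa q=s\,\frac{N+2-q}{N+2}$.

On the whole space the term $\Lambda$ disappears, and admissibility is not needed.

\begin{theorem}\label{thm:glob}
Let $p>1$, $1<q,r\le\infty$, $m_o<s,\sigma<\infty$ and $\kappa>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $\eps_o,C>0$ such that
\[
\|Du\|^\kappa_{L^\sigma L^s(\R^{N+1})}\le C\|f\|_{L^rL^q(\R^{N+1})}
\]
for every local weak solution of \eqref{sys} in $\R^{N+1}$ with $Du\in L^p(\R^{N+1})$ and $\sup_Ra^\sharp(R)\le\eps_o$.
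\item[(ii)] There is $\theta\in[0,\frac12]$ such that $\kappa=\kappa_\theta$ and both relations in \eqref{H} are equalities.
\end{enumerate}
\end{theorem}

After extension by zero, this applies to finite-energy solutions of the Cauchy problem with vanishing initial values.

\subsection{Sharpness of results}
All necessity statements are proved in Section~\ref{S:5} with scalar solutions and constant coefficients. Theorem~\ref{thm:lor}(ii) shows in particular that the exponent in \eqref{old} is optimal for every $p$; in \cite{ABDM} this is verified for $p=2$.

The exponent $q_o$ in the definition of admissibility cannot be lowered. For $p<\frac{2N}{N+2}$ and a suitable $c>0$, the well-known function $u=c\,(t_o-t)_+^{1/(2-p)}|x|^{-p/(2-p)}$ is a weak solution with $f=0$; see \cite[Section 1]{BDGL}. It lies in $L^b_\loc$ for all $b<q_o$, but $Du(\cdot,t)\notin L^{s_o}_\loc$ for $t<t_o$.

Some cases are not settled here. We do not treat the endpoints $q=1$, $r=1$, $s=\infty$, $\sigma=\infty$. For $p\le\frac{2N}{N+1}$ we do not treat the range $\min\{s,\sigma\}\le1$. The necessity of \eqref{H} for the local statement is claimed only for $s,\sigma>s_o$.

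\subsection{Novelty and significance}
For data in divergence form and $p>\frac{2N}{N+2}$, the parabolic Calder\'on--Zygmund theory is due to Acerbi and Mingione \cite{AM}, who built on the higher integrability theorem of Kinnunen and Lewis \cite{KL}. Global estimates with coefficients measurable in time are in \cite{Bo}, Lorentz estimates in \cite{Ba1}, and weighted estimates in \cite{BR}. The Lorentz estimates of \cite{Ba2} allow a non-divergence source, which enters through $|f|^{1/(p-1)}$ and hence without a Sobolev gain. For $p\le\frac{2N}{N+2}$, global estimates for divergence data were obtained in \cite{CNZ}. Local boundedness and higher integrability in this range were proved in \cite{BDGL}, assuming $u\in L^b_\loc$ with $b>q_o$.

For scalar equations with sources of low integrability, the basic gradient bounds go back to \cite{BDGO}. Byun, Park and Shin \cite{BPS} estimated the gradient by fractional maximal functions of measure data. Kuusi and Mingione \cite{KM} and Dong and Zhu \cite{DZ} proved pointwise bounds by Riesz potentials. These pointwise results concern scalar equations with Dini-type coefficients and $p$ above a threshold; they cannot hold for general VMO coefficients.

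The closest work is \cite{ABDM}. Its Lebesgue estimate was extended in \cite{AnMo} to more general vector fields, for $s<p+\frac4N+\eps$. To our knowledge, the classifications in Theorems~\ref{thm:main} and~\ref{thm:glob} and the optimal target in Theorem~\ref{thm:lor} are new for $p\ne2$. In the setting of \eqref{old}, estimate \eqref{est} also lowers the power of the norm of $f$ from $d/\kappa$ to $1/\kappa$, which is the power dictated by scaling.

\subsection{Strategy of proof}
We use stopping times on intrinsic cylinders, as in \cite{KL,AM}, and the small-density principle of Caffarelli and Peral \cite{CP}. On a cylinder $Q$ of radius $\rho$ and half-length $\tau=\lambda^{2-p}\rho^2$, the natural size of the source is
\[
\lambda^{1-p}\rho\fint_Q|f|\dz=\lambda^{-\kappa_\theta}\rho^{1-2\theta}\tau^\theta\fint_Q|f|\dz .
\]
This identity holds for every $\theta$. For $0\le\theta\le\frac12$, its right-hand side is controlled by a fractional maximal operator of order $1-2\theta$ in space and order $\theta$ in time. That operator no longer depends on $\lambda$, and its mapping properties produce \eqref{H}.

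To reach all $q,r>1$ we need a comparison estimate for systems in which $f$ is small only in $L^1$. We show that, up to an error caused by $f$, the large values of a normalized solution decay faster than any power. We then truncate the solution radially, a device familiar from elliptic systems with measure data \cite{DHM}, and compare with a bounded solution. For $p\le\frac{2N}{N+1}$ the equation does not regularize $L^1$-data. There we normalize the solution simultaneously on cylinders of one radius and many lengths.

The resulting superlevel estimate is stable under Muckenhoupt weights in time. Mixed norms then follow by Rubio de Francia's extrapolation, as in the linear theory of Dong and Kim \cite{DK}.

\section{Notation, definitions and tools}\label{S:2}
\subsection{Notation}
We write $z=(x,t)$, $\bA(\xi)=|\xi|^{p-2}\xi$, and
\[
Q_{\rho,\tau}(z)=B_\rho(x)\times(t-\tau,t+\tau),\qquad Q_\rho=Q_{\rho,\rho^2},\qquad Q^{(\lambda)}_\rho=Q_{\rho,\lambda^{2-p}\rho^2}.
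\]
The center is omitted when it is the origin or is irrelevant. Throughout, $v:=|u|$. The \emph{data} are $N,k,p,C_o,C_1$. We set
\[
\cM_\theta g(z):=\sup_{\rho,\tau>0}\rho^{1-2\theta}\tau^\theta\fint_{Q_{\rho,\tau}(z)}|g|\dz',\qquad0\le\theta\le\tfrac12 .
\]
By $\cM g(z)$ we denote the supremum of the means of $|g|$ over all cylinders $Q_{\rho,\tau}(z')$ containing $z$.

\subsection{Notion of weak solutions}
\begin{definition}
Let $f\in L^1_\loc(E_T,\R^k)$. A \emph{local weak solution} is a map
\[
u\in C^0\big((0,T);L^2_\loc(E,\R^k)\big)\cap L^p_\loc\big(0,T;W^{1,p}_\loc(E,\R^k)\big)
\]
that satisfies \eqref{sys} in the sense of distributions. The same definition is used in other space-time cylinders and in $\R^{N+1}$.
\end{definition}

Let $S\in C^2(\R^k)$ have bounded Hessian. Assume that $DS$ is bounded, or that $f\in L^1L^2$ locally. Then, in distributions,
\begin{equation}\label{chain}
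\partial_tS(u)-\Div\big(a|Du|^{p-2}D[S(u)]\big)+a|Du|^{p-2}\sum_{i=1}^ND^2S(u)(D_iu,D_iu)=f\cdot DS(u).
\end{equation}
To see this, mollify \eqref{sys} in space and time and multiply by $DS(u_\eps)$. Locally, $DS(u_\eps)\to DS(u)$ in $L^pW^{1,p}$. The source term converges by dominated convergence under the first assumption, and because $u_\eps\to u$ in $C^0L^2$ under the second.

Now let $\psi\colon[0,\infty)\to[0,\infty)$ be nondecreasing, Lipschitz and piecewise $C^1$, with $\psi(0)=0$, and let $\Psi(y)=\int_0^y\psi$. Assume that $\psi$ is bounded, or that $f\in L^1L^2$ locally. We take $S(u)=\Psi(v)$ in \eqref{chain}, after smoothing the corners of $\psi$; recall that $Dv=0$ a.e.\ on each level set of $v$. For $t_1<t_2$ and Lipschitz $\zeta\ge0$ with compact support in $x$, this gives
\begin{equation}\label{energy}
\begin{aligned}
\Big[\int\Psi(v)\zeta\dx\Big]_{t_1}^{t_2}&+C_o\int_{t_1}^{t_2}\!\!\int\cD_\psi\,\zeta\dz\\
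&\le\int_{t_1}^{t_2}\!\!\int\Big[\Psi(v)|\partial_t\zeta|+C_1\psi(v)|Du|^{p-1}|D\zeta|+|f|\psi(v)\zeta\Big]\dz,
\end{aligned}
\end{equation}
where
\[
\cD_\psi:=|Du|^{p-2}\Big[\psi'(v)|Dv|^2+\frac{\psi(v)}v\big(|Du|^2-|Dv|^2\big)\Big]\ge\min\Big\{\psi'(v),\frac{\psi(v)}v\Big\}|Du|^p .
\]

\subsection{Tools}
The only regularity theorem we use is the gradient bound for bounded solutions, which goes back to DiBenedetto--Friedman and Choe. The following is a special case of \cite[Theorem 1.1]{BDGLS}, where the bound is $C(K+K^{2/p})$.

\begin{lemma}\label{lem:lip}
Let $p>1$, $K\ge1$, and let $\bar a=\bar a(t)\in[C_o,C_1]$ be measurable. If $w$ is a local weak solution of $\partial_tw=\Div(\bar a\bA(Dw))$ in $Q_{1/2}$ with $|w|\le2K$, then $|Dw|\le C_2K^2$ in $Q_{1/4}$. The constant $C_2\ge1$ depends only on the data.
\end{lemma}

We use standard facts about the Muckenhoupt classes $A_P(\R)$; see \cite[Chapter 7]{Gr}. A weight $\omega(t)$ is also regarded as a measure on $\R^{N+1}$. If $\omega\in A_P(\R)$, $1<P<\infty$, then $\cM$ is bounded on $L^P(\omega)$, since it is dominated by the composition of the maximal operators in $x$ and in $t$. Furthermore, for all cylinders and all measurable $G\subset Q_{\rho,\tau}(z)$,
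\begin{equation}\label{Ainf}
\omega\big(Q_{5\rho,25\tau}(z)\big)\le C\omega\big(Q_{\rho,\tau}(z)\big),\qquad\frac{\omega(G)}{\omega(Q_{\rho,\tau}(z))}\le C\Big(\frac{|G|}{|Q_{\rho,\tau}|}\Big)^{\chi}.
\end{equation}
Here $C,\chi>0$ depend only on $N$, $P$ and a bound for $[\omega]_{A_P}$. We need the extrapolation theorem in the form of \cite[Theorem 2.5]{DK}.

\begin{lemma}\label{lem:extra}
For $1<P_o,P<\infty$ there are $W,C$ with the following property. If measurable functions $g_1,g_2$ on $\R$ satisfy $\|g_1\|_{L^{P_o}(\omega)}\le\|g_2\|_{L^{P_o}(\omega)}$ for all $\omega$ with $[\omega]_{A_{P_o}}\le W$, then $\|g_1\|_{L^P}\le C\|g_2\|_{L^P}$.
\end{lemma}

\begin{lemma}\label{lem:max}
Let $0\le\theta\le\frac12$, $1<q,r\le\infty$ and $0<\tilde q,\tilde r<\infty$. If
\[
\frac1{\tilde q}=\frac1q-\frac{1-2\theta}N,\qquad\frac1{\tilde r}=\frac1r-\theta,
\]
then $\cM_\theta\colon L^rL^q(\R^{N+1})\to L^{\tilde r}L^{\tilde q}(\R^{N+1})$ is bounded. If these relations hold with ``$\ge$'', then $\|\cM_\theta(g\one_{Q_1})\|_{L^{\tilde r}L^{\tilde q}(Q_1)}\le C\|g\|_{L^rL^q(Q_1)}$.
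\end{lemma}

\begin{proof}
We have $\cM_\theta g\le M^t_\theta(M^x_{1-2\theta}g)$, where $M^x_\alpha$ and $M^t_\alpha$ are the fractional maximal operators of order $\alpha$ in $x$ and in $t$. The inner operator maps $L^q(\R^N)$ to $L^{\tilde q}(\R^N)$. The outer one maps $L^rL^{\tilde q}$ to $L^{\tilde r}L^{\tilde q}$. For $\theta=0$ this is the Fefferman--Stein vector-valued maximal inequality. For $\theta>0$ we dominate $M_\theta^t$ by convolution with $|t|^{\theta-1}$, and apply the inequalities of Minkowski and of Hardy--Littlewood--Sobolev.

For the local statement, H\"older's inequality allows us to decrease $q,r$ and increase $\tilde q,\tilde r$ until equality holds. The only exception is the spatial relation when $N=1$ and $\theta=0$. There we use $M_1^xg\le\|g\|_{L^1(\R)}$ instead.
\end{proof}

The next two lemmas are needed only in connection with \eqref{Lb}.

\begin{lemma}\label{lem:cacc}
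Let $b>\max\{1,p-1\}$, $\tau\ge1$ and $\eps>0$. Let $u$ solve \eqref{sys} near $\overline{Q_{2,2\tau}}$, with $\fint_{Q_{2,2\tau}}v^b\dz\le\eps^b$ and $\fint_{Q_{2,2\tau}}|f|\dz\le\eps$. Then
\[
\fint_{Q_{1,\tau}}|Du|^{p-1}\dz\le C(\eps+\eps^{p-1}),
\]
where $C$ depends only on the data and $b$.
\end{lemma}

\begin{proof}
Let $\psi(y)=1-(1+y/\eps)^{1-b/(p-1)}$. This function is concave, so $\cD_\psi\ge\psi'(v)|Du|^p$. Let $\eta$ be a cut-off function between $Q_{1,\tau}$ and $Q_{2,2\tau}$. By Young's inequality, for every $\delta>0$,
\[
|Du|^{p-1}\eta^{p-1}\le\delta\,\psi'(v)|Du|^p\eta^p+C_\delta\,\eps^{p-1}(1+v/\eps)^b .
\]
We insert this in \eqref{energy} with $\zeta=\eta^p$, use $\psi\le1$ and $\Psi(v)\le v$, and absorb. Thus the mean of $\psi'(v)|Du|^p\eta^p$ is at most $C(\eps+\eps^{p-1})$. A second use of the displayed inequality gives the claim.
\end{proof}

The following lemma uses extinction in finite time at the critical exponent. For the fast diffusion equation this mechanism is classical; see \cite{Va}. For the homogeneous scalar equation with $p=\frac{2N}{N+2}$, local boundedness is known; see the account in \cite[Section 1]{BDGL}.

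\begin{lemma}\label{lem:crit}
Let $p\le\frac{2N}{N+2}$ and $q>q_o$. If $u\in L^{q_o}_\loc$ is a local weak solution and $f\in L^1L^q$ locally, then $u\in L^b_\loc$ for some $b=b(N,p,q)>q_o$.
\end{lemma}

\begin{proof}
Note that $q_o\ge2$ and $p<2<N$. For $K\ge0$ and $H>0$ put $y=(v-K)_+$ and $\psi=y\min\{y,H\}^{q_o-2}$. Then $\psi'\ge\psi/y\ge\psi/v$ on $\{v>K\}$. Hence $\cD_\psi$ dominates both $|Du|^{p-2}\frac\psi y|Dv|^2$ and $\frac\psi v|Du|^p$, and therefore also their geometric mean
\[
\Big(\frac\psi y\Big)^{\frac p2}\Big(\frac\psi v\Big)^{1-\frac p2}|Dv|^p .
\]
We use \eqref{energy} with $\zeta=\eta^p$, where $0\le\eta\le1$ is a cut-off function. By Young's inequality, the term containing $D\zeta$ is at most $\frac12C_o\cD_\psi\eta^p+C\psi v^{p-1}|D\eta|^p$.

First let $K=0$, and let $\eta$ have compact support in space-time. We have $\Psi+\psi v^{p-1}\le C(1+v^{q_o})$ and $\psi^{q_o'}\le C\Psi$, uniformly in $H$. The source term is thus at most $C\|f\|_{L^1L^{q_o}}\sup_t(\int\Psi\eta^p\dx)^{1/q_o'}$ and can be absorbed. Letting $H\to\infty$, we see that $t\mapsto u(\cdot,t)$ is locally bounded in $L^{q_o}_\loc$.

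Now fix $Q_R\Subset E_T$, centered at the origin after a translation. In the rest of the proof, constants may depend on $u,f,R$, but not on $K\ge1$. Put $\eps=\min\{\frac{2-p}{p+1},1-\frac{q_o}q\}$. By the pigeonhole principle there is an annulus $\mathcal A\subset B_R\setminus B_{R/2}$, of width comparable to $K^{-\eps}$, such that $I(t):=\int_{\mathcal A}v^{q_o}\dx$ satisfies $\int_{-R^2}^{R^2}I\dt\le CK^{-\eps}$. Let $\eta=\eta(x)$ decrease from $1$ to $0$ across $\mathcal A$, with $|D\eta|\le CK^\eps$. Define $Y$ and $g$ by
\[
Y(t)=\int y^{q_o}\eta^p\dx,\qquad g^p=y^{q_o}(yv)^{-\frac{2-p}2}.
\]
For $H=\infty$ the geometric mean above dominates $c|Dg|^p$, and $g^p+\psi v^{p-1}\le2K^{p-2}v^{q_o}$. By the inequalities of H\"older and Chebyshev, $\int_{B_R}|f|\psi\dx\le C\|f(\cdot,t)\|_{L^q(B_R)}K^{q_o/q-1}$. Letting $H\to\infty$ in \eqref{energy} and using Sobolev's inequality with $p^*=\frac{Np}{N-p}$, we obtain
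\[
Y(t_2)+c\int_{t_1}^{t_2}\|g\eta\|_{L^{p^*}}^p\dt\le Y(t_1)+CK^{-\eps}.
\]
Put $\vartheta=\frac p{2N}$. H\"older's inequality gives
\[
Y\le\|g\eta\|^p_{L^{p^*}}\Big(\int_{\{\eta>0\}}(yv)^{q_o/2}\dx\Big)^{p/N}\le C\|g\eta\|^p_{L^{p^*}}(Y+I)^\vartheta .
\]
Hence $Y^{1-\vartheta}\le C\|g\eta\|^p_{L^{p^*}}+I^{1-\vartheta}$, and consequently
\begin{equation}\label{ode}
Y(t_2)+c\int_{t_1}^{t_2}Y^{1-\vartheta}\dt\le Y(t_1)+\delta_K,\qquad\delta_K:=CK^{-\eps(1-\vartheta)}.
\end{equation}

Suppose that $Y>\delta_K$ on $[-R^2,-R^2/4]$, and put $Z(t)=\int_t^{-R^2/4}Y^{1-\vartheta}$. Then \eqref{ode} gives $cZ\le2Y$, so $-Z'\ge c'Z^{1-\vartheta}$. Integration yields a positive lower bound for $Z(-R^2)$, and thus for $Y(-R^2)$, that is independent of $K$. But $Y(-R^2)\to0$ as $K\to\infty$. For large $K$ we therefore have $Y\le\delta_K$ at some point of that interval. By \eqref{ode}, $Y\le2\delta_K$ on $(-R^2/4,R^2/4)$. This gives $|Q_{R/2}\cap\{v>2K\}|\le CK^{-q_o-\eps(1-\vartheta)}$, and the lemma follows.
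\end{proof}

\section{Comparison estimates}\label{S:3}
\subsection{Normalized solutions}
Fix $m\in(m_o,p)$. For $n\in\mathbb N$ define
\[
(\ell,L_n):=(1,1)\ \text{ if }p>\tfrac{2N}{N+1},\qquad(\ell,L_n):=(m,n)\ \text{ if }p\le\tfrac{2N}{N+1}.
\]
Let $\cC_n$ be the class of all solutions of \eqref{sys} near $\overline{Q_{1,L_n}}$, with varying $a$ and $f$, such that
\begin{gather}
\fint_{Q_{1,\tau}}\Big[|u-(u)_{B_1}(t)|^\ell+|Du|^{p-1}\Big]\dz\le1\qquad\text{for all }\tau\in[1,L_n],\label{good}\\
\int_{Q_{1,L_n}}|f|\dz\le\frac1n,\qquad\fint_{Q_1}|a-(a)_{B_1}(t)|\dz\le\frac1n.\label{small}
\end{gather}
These classes decrease as $n$ increases. In this section constants depend on the data and $m$, but never on $n$. Our goal is the following result.

\begin{proposition}\label{prop:dens}
For every $\nu>0$ there is $A_\nu\ge1$ such that for each $A\ge A_\nu$ there is $n$ with
\[
|Q_{1/4}\cap\{|Du|>A\}|\le A^{-\nu}|Q_{1/4}|\qquad\text{for all }u\in\cC_n .
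\]
\end{proposition}

Fix $\phi\in C_0^\infty(B_1)$ with $\int\phi\dx=1$, and let $\xi(t)=\int u(x,t)\phi(x)\dx$. Subtracting a constant from $u\in\cC_n$, we always assume $\xi(0)=0$. Testing \eqref{sys} with $\phi$ and using \eqref{good} and \eqref{small}, we get
\begin{equation}\label{drift}
\sup_{|t|\le\tau}|\xi(t)|\le C\tau,\qquad\fint_{Q_{1,\tau}}|u-\xi(t)|^\ell\dz\le C\qquad(1\le\tau\le L_n).
\end{equation}
Let $\Sigma_h:=\{h<v\le2h\}$. For $K\ge1$, $\frac12\le\rho\le\frac34$ and $\frac14\le\tau\le\frac12L_n$, put
\[
X(K,\rho,\tau):=\sup_{|t|<\tau}\int_{B_\rho\cap\{v(\cdot,t)>K\}}v\dx+\sup_{h\ge K}\frac1h\int_{Q_{\rho,\tau}\cap\Sigma_h}|Du|^p\dz .
\]
This quantity is nonincreasing in $K$ and nondecreasing in $\rho$ and $\tau$.

\begin{lemma}\label{lem:shell}
Let $u\in\cC_n$, and let $\rho,\tau$ be as above. Then
\begin{equation}\label{basic}
\sup_{|t|<\tau}\int_{B_\rho}v\dx+\sup_{h\ge1}\frac1h\int_{Q_{\rho,\tau}\cap\{v\le2h\}}|Du|^p\dz\le C\tau .
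\end{equation}
In particular $X\le C\tau$. Moreover, there is $C_*\ge8$ such that for $h\ge C_*\tau$,
\begin{align}
\int_{Q_{\rho,\tau}\cap\Sigma_h}v\dz&\le Ch^{2-p}\Big(\frac\tau h\Big)^{p/N}X\big(\tfrac h2,\rho,\tau\big),\label{sh1}\\
\int_{Q_{\rho,\tau}\cap\Sigma_h}|Du|^{p-1}\dz&\le C\Big(\frac\tau h\Big)^{1/N}X\big(\tfrac h2,\rho,\tau\big).\label{sh2}
\end{align}
\end{lemma}

\begin{proof}
Let $\bar\tau=\max\{1,2\tau\}$. We use \eqref{energy} with $\psi(y)=y/(y+h)$ and a cut-off function between $Q_{3/4,\bar\tau/2}$ and $Q_{1,\bar\tau}$. By \eqref{drift}, $\int_{Q_{1,\bar\tau}}v\dz\le C\bar\tau^2$, while $|\partial_t\zeta|\le C/\bar\tau$. So the right-hand side of \eqref{energy} is at most $C\tau$. On $\{v\le2h\}$ we have $\cD_\psi\ge|Du|^p/(9h)$, and for $h=1$ we have $\Psi(v)\ge\frac v2-1$. This proves \eqref{basic}.

Let $g=\min\{(v-\frac h2)_+,\frac h2\}$. By \eqref{basic}, for $|t|<\tau$,
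\[
|B_\rho\cap\{g(\cdot,t)>0\}|\le C\tau/h\le\tfrac12|B_\rho|
\]
if $C_*$ is large. We apply the $W^{1,1}$ Sobolev--Poincar\'e inequality to $g^p$, and then H\"older's inequality. This gives $\int_{B_\rho}g^p\dx\le C(\tau/h)^{p/N}\int_{B_\rho}|Dg|^p\dx$. Integrating in time, we find
\[
|Q_{\rho,\tau}\cap\{v>h\}|\le C(\tau/h)^{p/N}h^{1-p}X\big(\tfrac h2,\rho,\tau\big).
\]
This implies \eqref{sh1}. Together with H\"older's inequality it also implies \eqref{sh2}.
\end{proof}

If $p>\frac{2N}{N+1}$, then $\beta:=\min\{\frac1N,p+\frac pN-2\}$ is positive and $\tau\le\frac12$. Summing \eqref{sh1} and \eqref{sh2} over $h=2^jK$, $j\ge0$, we obtain in this case
\begin{equation}\label{tail}
\int_{Q_{\rho,\tau}\cap\{v>K\}}\big[v+|Du|^{p-1}\big]\dz\le CK^{-\beta}X\big(\tfrac K2,\rho,\tau\big)\le CK^{-\beta}\qquad(K\ge C_*).
\end{equation}

\subsection{Decay of large values}
\begin{lemma}\label{lem:decay}
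For every $\nu>0$ and every sufficiently large $K$ there is $n$ such that $X(K,\frac12,\frac14)\le K^{-\nu}$ for all $u\in\cC_n$.
\end{lemma}

\begin{proof}
Let $\overline X:=\lim_{n\to\infty}\sup_{u\in\cC_n}X$. It suffices to show that $\overline X(K,\frac12,\frac14)=O(K^{-\nu})$ as $K\to\infty$, for every $\nu$.

For $h\ge K$ we use \eqref{energy} with $\psi(y)=\min\{(\frac yh-\frac12)_+,2\}$. Then $\cD_\psi\ge|Du|^p/(2h)$ on $\Sigma_h$, and $\frac18v\one_{\{v>h\}}\le\Psi(v)\le2v\one_{\{v>h/2\}}$. Let $\rho<\rho'$, $\tau<\tau'$ and $Q'=Q_{\rho',\tau'}$. With a cut-off function between $Q_{\rho,\tau}$ and $Q'$ we get
\begin{equation}\label{rec}
X(K,\rho,\tau)\le C\int_{Q'\cap\{v>K/2\}}\Big[\frac v{\tau'-\tau}+\frac{|Du|^{p-1}}{\rho'-\rho}\Big]\dz+\frac Cn .
\end{equation}

\emph{The case $p>\frac{2N}{N+1}$.} By \eqref{tail} and \eqref{rec}, for large $K$,
\[
\overline X(K,\rho,\tau)\le C(\rho,\rho',\tau,\tau')\,K^{-\beta}\,\overline X\big(\tfrac K4,\rho',\tau'\big).
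\]
We iterate this $j$ times along nested cylinders between $Q_{1/2,1/4}$ and $Q_{3/4,1/2}$. The result is $\overline X(K,\frac12,\frac14)=O(K^{-j\beta})$, and $j$ is arbitrary.

\emph{The case $p\le\frac{2N}{N+1}$.} Now $p<2$, $\ell>1$, and $\overline X$ is defined for all $\tau\ge\frac14$. Choose $\alpha\in(2-p,1)$ and $\beta>0$ with
\[
(1+\beta)(2-p)\le\alpha,\qquad\beta\le\frac{1-\alpha}N .
\]
Fix $M\ge1$ and $\rho<\rho'$, and take $\tau=MK^\alpha$, $\tau'=2\tau$, $K_1=K^{1+\beta}$. Constants may now depend on $M,\rho,\rho'$. We take $K$ large and $n\ge2\tau'$. Since $\tau'=o(K)$, Lemma~\ref{lem:shell} applies in $Q'$ for all $h\ge K/2$. We sum \eqref{sh2} over all $h=2^jK/2$, $j\ge0$, and \eqref{sh1} over those $h$ that are less than $K_1$. With $X':=X(\frac K4,\rho',\tau')$ this gives
\begin{align*}
\int_{Q'\cap\{v>K/2\}}|Du|^{p-1}\dz&\le C\Big(\frac\tau K\Big)^{1/N}X'\le CK^{-\beta}X',\\
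\frac1\tau\int_{Q'\cap\{K/2<v\le K_1\}}v\dz&\le C\,\frac{K_1^{2-p}}\tau\Big(\frac\tau K\Big)^{p/N}X'\le CK^{-\beta}X'.
\end{align*}
The remaining term $\frac1\tau\int_{Q'\cap\{v>K_1\}}v\dz$ has two bounds. By the definition of $X$ it is at most $4X(K_1,\rho',\tau')$. Also, \eqref{drift} gives $|\xi(t)|\le K_1/2$ for $|t|<\tau'$. Hence $K_1<v\le2|u-\xi(t)|$ on the domain of integration, and by \eqref{drift} the term is at most $CK_1^{1-\ell}\le CK^{1-\ell}$. Thus \eqref{rec} yields
\begin{equation}\label{rec2}
\begin{aligned}
\overline X(K,\rho,MK^\alpha)\le{}&CK^{-\beta}\,\overline X\big(\tfrac K4,\rho',2MK^\alpha\big)\\
&+C\min\big\{\overline X(K^{1+\beta},\rho',2MK^\alpha),\,K^{1-\ell}\big\}.
\end{aligned}
\end{equation}

Call $\nu\in\R$ \emph{attained} if $\overline X(K,\rho,MK^\alpha)=O(K^{-\nu})$ for all $\rho\in[\frac12,\frac34)$ and all $M\ge1$. By \eqref{basic}, $\nu=-1$ is attained. If $\nu$ is attained, then by \eqref{rec2} and monotonicity in $\tau$ so is
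\[
\nu':=\min\big\{\nu+\beta,\ \max\{(1+\beta)\nu,\ \ell-1\}\big\}.
\]
The map $\nu\mapsto\nu'$ is continuous, and $\nu'>\nu$ for all $\nu$. Its iterates therefore tend to infinity, so every $\nu$ is attained.
\end{proof}

\subsection{Comparison with bounded solutions}
\begin{lemma}\label{lem:freeze}
For $K\ge1$ and $\eps>0$ there is $n$ with the following property. If $a$ satisfies the second condition in \eqref{small}, and $w$ solves $\partial_tw=\Div(a\bA(Dw))$ in $Q_{1/2}$ with $|w|\le2K$, then
\[
|Q_{1/4}\cap\{|Dw|>2C_2K^2\}|\le\eps .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $a_n,w_n$ for all $n$. Put $\bar a_n(t)=(a_n)_{B_1}(t)$ and $\Xi_n=a_n\bA(Dw_n)$. By \eqref{chain}, for $\zeta\in C_0^1(Q_{1/2})$,
\begin{equation}\label{enid}
\int\Xi_n\cdot Dw_n\,\zeta\dz=\int\Big[\tfrac12|w_n|^2\partial_t\zeta-\Xi_n\cdot(w_n\otimes D\zeta)\Big]\dz .
\end{equation}
Hence $Dw_n$ is bounded in $L^p_\loc$. By the equation and the Aubin--Lions lemma, along a subsequence, $w_n\to w$ boundedly a.e. We may also assume that $Dw_n\rightharpoonup Dw$ in $L^p_\loc$, $\Xi_n\rightharpoonup\Xi$ in $L^{p'}_\loc$, and $\bar a_n\to\bar a$ weakly$^*$ in $L^\infty$.

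Then $\partial_tw=\Div\Xi$. Since $w$ is bounded, $w\in C^0L^2_\loc$, and mollification shows that \eqref{enid} holds for $(w,\Xi)$. The right-hand sides of \eqref{enid} converge, so
\[
\int\Xi_n\cdot(Dw_n-Dw)\,\zeta\dz\to0 .
\]
We also have $\int a_n\bA(Dw)\cdot(Dw_n-Dw)\zeta\dz\to0$. Indeed, $(a_n-\bar a_n)\bA(Dw)\zeta\to0$ in $L^{p'}$, so we may replace $a_n$ by $\bar a_n(t)$. We then approximate $\bA(Dw)\zeta$ in $L^{p'}$ by test functions, integrate by parts in $x$, and use $w_n\to w$.

Subtracting the two limits and using the strict monotonicity of $\bA$, we find that $Dw_n\to Dw$ locally in measure. Hence $\bA(Dw_n)\to\bA(Dw)$ in $L^1_\loc$, and $\Xi=\bar a\bA(Dw)$. By Lemma~\ref{lem:lip}, $|Dw|\le C_2K^2$ in $Q_{1/4}$. Together with the convergence in measure, this contradicts the choice of $w_n$.
\end{proof}

Fix a smooth function $\eta_o\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The truncation $u_K:=\eta_o(v/K)\,u$ satisfies
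\begin{equation}\label{trunc}
|u_K|\le2K,\qquad|u-u_K|\le v\one_{\{v>K\}},\qquad|Du_K|\le C|Du|\one_{\{v\le2K\}}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:dens}]
Let $\mu\ge1$ and let $K$ be large. Choose $n\ge K^\mu$ so large that $X(K,\frac12,\frac14)\le K^{-\mu}$ on $\cC_n$, and that Lemma~\ref{lem:freeze} holds with $\eps=K^{-\mu}$. Let $u\in\cC_n$. Applying \eqref{chain} to each component of $u_K$, we get
\[
\partial_tu_K-\Div\big(a\bA(Du_K)\big)=\tilde f+\Div G,\qquad G:=a|Du|^{p-2}Du_K-a\bA(Du_K).
\]
Here $|\tilde f|\le C|f|+CK^{-1}|Du|^p\one_{\Sigma_K}$ and $|G|\le C|Du|^{p-1}\one_{\Sigma_K}$. With norms taken over $Q_{1/2}$, the choice of $n$ and \eqref{basic} give
\begin{equation}\label{err}
\|\tilde f\|_1\le CK^{-\mu},\qquad\|G\|_{p'}^{p'}\le CK^{1-\mu},\qquad\|Du_K\|_p^p\le CK .
\end{equation}

Let $U_j$ be space-time mollifications of $u_K$. They are smooth on $\overline{Q_{1/2}}$, with $|U_j|\le2K$ and $DU_j\to Du_K$ in $L^p$. They satisfy
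\[
\partial_tU_j-\Div(a\bA(DU_j))=f_j+\Div G_j,
\]
where $f_j\to\tilde f$ in $L^1$ and $G_j\to G$ in $L^{p'}$. So \eqref{err} holds for $f_j,G_j,U_j$ when $j$ is large.

Let $w_j$ solve $\partial_tw_j=\Div(a\bA(Dw_j))$ in $Q_{1/2}$, with $w_j=U_j$ on the parabolic boundary. It exists by the theory of monotone operators \cite[Chapter III, Proposition 4.1]{Sh}. Testing with $(w_j\cdot\mathbf e-2K)_+\mathbf e$, for unit vectors $\mathbf e$, shows that $|w_j|\le2K$. Testing the difference of the two systems with $U_j-w_j$ gives
\begin{align*}
\mathrm I_j&:=\int_{Q_{1/2}}a\big(\bA(DU_j)-\bA(Dw_j)\big)\cdot(DU_j-Dw_j)\dz\\
&\le4K\|f_j\|_1+\|G_j\|_{p'}\|DU_j-Dw_j\|_p .
\end{align*}
By Young's inequality and \eqref{err}, this first yields $\|Dw_j\|_p^p\le CK$. Inserting this bound, we get $\mathrm I_j\le CK^{1-\mu/p'}$.

Put $A=4C_2K^2$. Where $|DU_j|>A$ and $|Dw_j|\le A/2$, the integrand of $\mathrm I_j$ is at least $C_o(2^{p-1}-1)$. By Lemma~\ref{lem:freeze},
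\[
|Q_{1/4}\cap\{|DU_j|>A\}|\le C\,\mathrm I_j+K^{-\mu}\le CK^{1-\mu/p'}.
\]
By Fatou's lemma the same bound holds for $Du_K$. Finally, $Du=Du_K$ on $\{v\le K\}$, and $|Q_{1/2}\cap\{v>K\}|\le K^{-\mu}$. Since $\mu$ is arbitrary and $A=4C_2K^2$, the proposition follows.
\end{proof}

We also need a lower bound at the scale where \eqref{good} first fails.

\begin{lemma}\label{lem:lower}
There is $c_o>0$, independent of $n$, with the following property. If $u\in\cC_n$ and $\hat u(x,t):=20\,u(x/20,t/400)$ violates \eqref{good}, then $\fint_{Q_{1,\tau}}|D\hat u|^m\dz>c_o^m$ for some $\tau\in[1,L_n]$.
\end{lemma}

\begin{proof}
If $p\le\frac{2N}{N+1}$, then $\ell=m>1>p-1$, and the claim follows from the inequalities of Poincar\'e and H\"older.

Let $p>\frac{2N}{N+1}$, so that $\ell=L_n=1$, and put $Q=Q_{1/20}$. We use \eqref{trunc}, Poincar\'e's inequality for $u_K$, and \eqref{tail}. For $K\ge C_*$ they give
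\begin{align*}
1&<\fint_Q\Big[20\,|u-(u)_{B_{1/20}}(t)|+|Du|^{p-1}\Big]\dz\\
&\le CK^{-\beta}+C\int_{Q\cap\{v\le2K\}}\big[|Du|+|Du|^{p-1}\big]\dz .
\end{align*}
Fix $K$ with $CK^{-\beta}\le\frac12$, and let $G=Q\cap\{|Du|>c\}$. By \eqref{basic} and H\"older's inequality,
\[
\tfrac12\le C(c+c^{p-1})+C\big(|G|^{1/p'}+|G|^{1/p}\big).
\]
For a small fixed $c>0$ this bounds $|G|$ from below, which proves the claim.
\end{proof}

\section{Proof of the gradient estimates}\label{S:4}
All upper bounds follow from one weighted inequality. Fix $m\in(m_o,p)$, with $m<b$ if \eqref{Lb} is used, and fix $\theta\in[0,\frac12]$. Let
\begin{equation}\label{Phi}
\Phi(t,\lambda)=\min_{i=1,2}\omega_i(t)\lambda^{s_i},\qquad s_i>m,\qquad[\omega_i]_{A_{s_i/m}(\R)}\le W .
\end{equation}

\begin{proposition}\label{prop:mod}
There are $\eps_o,C>0$, depending only on the data and $m,b,\theta,s_1,s_2,W$, such that the following hold.
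\begin{enumerate}
\item[(a)] Let $u$ solve \eqref{sys} near $\overline{Q_1}$, with $a^\sharp(1)\le\eps_o$. Let $F=(\cM_\theta(f\one_{Q_1}))^{1/\kappa_\theta}$, and let $\Lambda$ be given by \eqref{La} or \eqref{Lb} with $R=1$. Then
\[
\int_{Q_{1/2}}\Phi(t,|Du|)\dz\le C\int_{Q_1}\Phi(t,\Lambda+F)\dz .
\]
\item[(b)] Let $u$ solve \eqref{sys} in $\R^{N+1}$, with $Du\in L^p(\R^{N+1})$ and $\sup_Ra^\sharp(R)\le\eps_o$. Let $F=(\cM_\theta f)^{1/\kappa_\theta}$. Then
\[
\int_{\R^{N+1}}\Phi(t,|Du|)\dz\le C\int_{\R^{N+1}}\Phi(t,F)\dz .
\]
\end{enumerate}
\end{proposition}

The proof occupies Sections~\ref{ss:par}--\ref{ss:glob}. In case (a) we put $\Omega=Q_{R_1}$ and $\Omega'=Q_{R_2}$, where $\frac12\le R_1<R_2\le1$. In case (b) we put $\Omega=\Omega'=\R^{N+1}$.

\subsection{Choice of parameters}\label{ss:par}
We replace $\Phi$ by $\min\{\Phi,J\lambda^p\}$, with a constant $J>0$. This adds to \eqref{Phi} a third term, with $\omega_3=J$ and $s_3=p$, and it makes $\int_{\Omega'}\Phi(t,|Du|)\dz$ finite. No constant will depend on $J$, so we can let $J\to\infty$ at the end.

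Let $s_+=\max s_i$ and $s_-=\min s_i$. For $B\ge1$ and $y>0$,
\begin{equation}\label{hom}
\Phi(t,By)\le B^{s_+}\Phi(t,y),\qquad\frac{\Phi(t,y)}{s_+}\le\int_0^y\Phi(t,\lambda)\frac{\mathrm d\lambda}\lambda\le\frac{\Phi(t,y)}{s_-}.
\end{equation}
For $g\ge0$ we have
\begin{equation}\label{maxmod}
\int\Phi\big(t,(\cM g^m)^{1/m}\big)\dz\le C\int\Phi(t,g)\dz .
\end{equation}
Indeed, split $g=g_1+g_2+g_3$ on disjoint sets, so that $\Phi(t,g)=\sum\omega_ig_i^{s_i}$. The integrand on the left is at most $C\sum\omega_i(\cM g_i^m)^{s_i/m}$, and $\cM$ is bounded on $L^{s_i/m}(\omega_i)$.

By the definition of $A_P$, the characteristic of the minimum of three $A_P$-weights is at most $3^{P-1}$ times the largest of their characteristics. So the weights $\omega_\lambda:=\Phi(\cdot,\lambda)$ lie in $A_{s_+/m}$, uniformly in $\lambda$ and $J$. They satisfy \eqref{Ainf} with fixed $C$ and $\chi$.

Put $\nu=(s_++1)/\chi$. Let $A\ge A_\nu$, to be fixed in Section~\ref{ss:glob}, and take $n$ from Proposition~\ref{prop:dens}. Put $L=L_n$ and $\eps_o=1/n$. Let $\eps_1>0$ be a small constant, specified below, that depends only on the data, $m$ and $b$. Choose $\delta\in(0,1)$ such that
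\[
\delta^{\kappa_\theta}|Q_{1,L}|\le\frac1n,\qquad\delta^{\kappa_\theta}\le\eps_1 .
\]

\subsection{Stopping time argument}
For $\lambda>0$ let
\[
\mathbf E_\lambda:=\{z\in\Omega:\ |Du(z)|>A\lambda,\ F(z)\le\delta\lambda\}.
\]
For $z=(x,t)\in\mathbf E_\lambda$ and $\rho>0$ define
\[
u_{z,\rho}(x',t'):=\frac{u(x+\rho x',\,t+\lambda^{2-p}\rho^2t')}{\lambda\rho}.
\]
This map solves \eqref{sys} with the rescaled coefficient and with the source
\[
f_{z,\rho}(x',t')=\lambda^{1-p}\rho\,f(x+\rho x',t+\lambda^{2-p}\rho^2t').
\]
Let $\rho',\tau\ge1$, and suppose that $Q_{\rho',\tau}$ corresponds to a subset of $\Omega'$. Then
\begin{equation}\label{fsmall}
\fint_{Q_{\rho',\tau}}|f_{z,\rho}|\dz'\le\frac{\lambda^{1-p}\rho\,F(z)^{\kappa_\theta}}{(\rho'\rho)^{1-2\theta}(\tau\lambda^{2-p}\rho^2)^\theta}\le\Big(\frac{F(z)}\lambda\Big)^{\kappa_\theta}\le\delta^{\kappa_\theta}.
\end{equation}

Call $\rho$ \emph{good} for $z$ if $u_{z,\rho}$ satisfies \eqref{good}. We claim that for $\lambda$ above a threshold $\lambda_o$ there is a radius $\rho_o$ that is good for all $z\in\mathbf E_\lambda$. If $\eps_1$ is small, each of the following two conditions, imposed for all $\tau\in[1,L]$, is sufficient:
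\begin{equation}\label{start}
\fint_{Q_{1,\tau}}|Du_{z,\rho_o}|^p\dz'\le\eps_1^p,\qquad\qquad\fint_{Q_{2,2\tau}}|u_{z,\rho_o}|^b\dz'\le\eps_1^b .
\end{equation}
For the first this follows from the inequalities of Poincar\'e and H\"older, since $\ell<p$. For the second it follows from Lemma~\ref{lem:cacc}, \eqref{fsmall} and $\ell<b$. The two means in \eqref{start} are bounded, respectively, by
\begin{equation}\label{start2}
C\lambda^{-2}\rho_o^{-N-2}\int_{\Omega'}|Du|^p\dz\qquad\text{and}\qquad C\lambda^{p-2-b}\rho_o^{-N-2-b}\int_{\Omega'}|u|^b\dz .
\end{equation}

In case (b) we take $\lambda_o=0$ and $\rho_o=\rho_o(\lambda)$ large, and use the first condition. In case (a) we take $\lambda\ge1$ and
\[
\rho_o=\frac{R_2-R_1}{2\sqrt L}\min\big\{1,\lambda^{\frac{p-2}2}\big\}.
\]
Then $Q_{2,2L}$ corresponds to a subset of $\Omega'$ for all $\rho\le\rho_o$. If $\Lambda$ is given by \eqref{La}, the first quantity in \eqref{start2} is at most $C_L(R_2-R_1)^{-N-2}(\Lambda/\lambda)^{p/d}$. If $\Lambda$ is given by \eqref{Lb}, the second is at most $C_L(R_2-R_1)^{-N-2-b}(\Lambda/\lambda)^e$. So the claim holds with
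\[
\lambda_o=C_L(R_2-R_1)^{-\beta_o}\Lambda,
\]
for a suitable $C_L\ge1$ and some $\beta_o=\beta_o(N,p,b)>0$.

Let $\lambda>\lambda_o$. For a.e.\ $z\in\mathbf E_\lambda$, Lebesgue's differentiation theorem gives
\[
\lim_{\rho\downarrow0}\fint_{Q_1}|Du_{z,\rho}|^{p-1}\dz'=\Big(\frac{|Du(z)|}\lambda\Big)^{p-1}>1 .
\]
So small radii are not good. Let $\rho_z$ be the largest of the radii $20^{-j}\rho_o$, $j\ge1$, that is not good. Then $20\rho_z$ is good. By \eqref{fsmall} and the choice of $\delta$ and $\eps_o$, we have $u_{z,20\rho_z}\in\cC_n$. Proposition~\ref{prop:dens} and Lemma~\ref{lem:lower}, scaled back, give
\begin{gather}
\big|Q^{(\lambda)}_{5\rho_z}(z)\cap\{|Du|>A\lambda\}\big|\le A^{-\nu}\big|Q^{(\lambda)}_{5\rho_z}(z)\big|,\label{up}\\
Q^{(\lambda)}_{\rho_z}(z)\subset\mathbf O_\lambda:=\big\{\cM(|Du|^m\one_{\Omega'})>(c_o\lambda)^m\big\}.\label{low}
\end{gather}
For \eqref{low}, note that the cylinder provided by Lemma~\ref{lem:lower} contains $Q^{(\lambda)}_{\rho_z}(z)$ and lies in $\Omega'$.

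\subsection{From local to global superlevel estimates}\label{ss:glob}
For fixed $\lambda$, the cylinders $Q^{(\lambda)}_{\rho_z}(z)$ are balls of bounded radii in one parabolic metric. By Vitali's theorem there is a countable disjoint subfamily $Q_i=Q^{(\lambda)}_{\rho_i}(z_i)$ such that the cylinders $Q^{(\lambda)}_{5\rho_i}(z_i)$ cover almost all of $\mathbf E_\lambda$. By \eqref{Ainf}, \eqref{up} and \eqref{low},
\begin{equation}\label{level}
\omega_\lambda(\mathbf E_\lambda)\le CA^{-\nu\chi}\sum_i\omega_\lambda(Q_i)\le CA^{-s_+-1}\omega_\lambda(\mathbf O_\lambda)\qquad(\lambda>\lambda_o).
\end{equation}
Here $C$ and $c_o$ do not depend on $A$ or $n$.

A point $z\in\Omega$ lies in $\mathbf E_\lambda$, with $\lambda>\lambda_o$, whenever $\lambda_o+F(z)/\delta<\lambda<|Du(z)|/A$. We integrate \eqref{level} against $\mathrm d\lambda/\lambda$, and use Fubini's theorem, \eqref{hom} and \eqref{maxmod}. This gives
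\[
\int_\Omega\Phi(t,|Du|)\dz\le\frac{C_3}A\int_{\Omega'}\Phi(t,|Du|)\dz+CA^{s_+}\int_\Omega\Phi\Big(t,\lambda_o+\frac F\delta\Big)\dz,
\]
with $C_3$ independent of $A$. We now fix $A=\max\{A_\nu,2C_3\}$. This also fixes $n,L,\eps_o$ and $\delta$.

In case (b) we absorb the first term on the right, which is finite. In case (a), the bounded function $\varphi(R)=\int_{Q_R}\Phi(t,|Du|)\dz$ satisfies
\[
\varphi(R_1)\le\tfrac12\varphi(R_2)+\frac C{(R_2-R_1)^{\beta_os_+}}\int_{Q_1}\Phi(t,\Lambda+F)\dz .
\]
The iteration lemma \cite[Lemma 6.1]{Gi} removes the term $\frac12\varphi(R_2)$. In both cases we let $J\to\infty$ by monotone convergence. This proves Proposition~\ref{prop:mod}.\qed

\subsection{The final gradient estimates}
\begin{proof}[Proof of \eqref{est}, and of (ii)$\Rightarrow$(i) in Theorems~\ref{thm:main} and~\ref{thm:glob}]
After a translation and the scaling $u\mapsto R^{-1}u(Rx,R^2t)$, we may assume $Q_R=Q_1$. Choose $m>m_o$ smaller than $p,s,\sigma$ and, if relevant, $b$. Take $W$ from Lemma~\ref{lem:extra} with $P_o=s/m$ and $P=\sigma/m$. We apply Proposition~\ref{prop:mod}(a) with $\Phi=\omega(t)\lambda^s$. It shows that the functions
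\[
g_1(t)=\|Du(\cdot,t)\|^m_{L^s(B_{1/2})}\one_{\{|t|<1/4\}},\qquad g_2(t)=C\|\Lambda+F(\cdot,t)\|^m_{L^s(B_1)}\one_{\{|t|<1\}}
\]
satisfy the hypothesis of Lemma~\ref{lem:extra}. Hence
\[
\|Du\|_{L^\sigma L^s(Q_{1/2})}\le C\Lambda+C\|\cM_\theta(f\one_{Q_1})\|^{1/\kappa_\theta}_{L^{\sigma/\kappa_\theta}L^{s/\kappa_\theta}(Q_1)} .
\]
Now \eqref{H} and Lemma~\ref{lem:max} give \eqref{est}. The same argument with Proposition~\ref{prop:mod}(b) proves (ii)$\Rightarrow$(i) in Theorem~\ref{thm:glob}.

To deduce Theorem~\ref{thm:main}(i), we cover compact sets by small cylinders. It remains to see that $\Lambda<\infty$. For $p>\frac{2N}{N+2}$ we use \eqref{La}. For $p\le\frac{2N}{N+2}$, an admissible solution lies in $L^{q_o}_\loc$; note that $q_o=2$ when $p=\frac{2N}{N+2}$. From \eqref{H} and $s>\frac{N(2-p)}2$ we get
\begin{equation}\label{qq}
\frac1q<\frac{2\kappa_\theta}{N(2-p)}+\frac{1-2\theta}N=\frac1{q_o}.
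\end{equation}
Lemma~\ref{lem:crit} then provides $b>q_o$ for which \eqref{Lb} is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lor}(i)]
Take $\theta=\frac1{N+2}$, so that $\kappa_\theta=\kappa$ and $\frac\kappa s=\frac1q-\frac1{N+2}$. As above, we rescale a small cylinder to $Q_1$. Again $\Lambda<\infty$: if $p\le\frac{2N}{N+2}$, then \eqref{qq} holds and $f\in L^{q_1}_\loc$ for $q_o<q_1<q$. By Lemma~\ref{lem:max} and Marcinkiewicz interpolation, the sublinear operator $\cM_\theta$ maps $L^{q,\gamma}$ to $L^{s/\kappa,\gamma}$. Hence $\Lambda+F\in L^{s,\kappa\gamma}(Q_1)$.

Choose $m\in(m_o,p)$ and $\eps>0$ with $s-\eps>m$. For $j\in\mathbb Z$ put
\[
x_j=2^{js}|Q_{1/2}\cap\{|Du|>2^j\}|,\qquad y_j=2^{js}|Q_1\cap\{\Lambda+F>2^j\}| .
\]
We apply Proposition~\ref{prop:mod}(a) with $\Phi=\min\{(2^{-j}\lambda)^{s-\eps},(2^{-j}\lambda)^{s+\eps}\}$. The weights are constant, so $C$ and $\eps_o$ do not depend on $j$. We obtain
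\[
x_j\le C\sum_{i\in\mathbb Z}2^{-\eps|i-j|}y_i .
\]
This convolution is bounded on $\ell^P(\mathbb Z)$ for every $0<P\le\infty$. With $P=\kappa\gamma/s$ we conclude that $\|Du\|_{L^{s,\kappa\gamma}(Q_{1/2})}\le C\Lambda+C\|f\|_{L^{q,\gamma}(Q_1)}^{1/\kappa}$.
\end{proof}

\section{Counterexamples}\label{S:5}
We take $a\equiv1$ and $k=1$. Other constant coefficients are obtained by rescaling time, and vector-valued examples by adding zero components.

\subsection{Building blocks}
Let $U(x,t)=\zeta(t)(1-|x|^{p'})_+^{p'}$, where $\zeta\in C_0^\infty(-1,1)$ is chosen so that $c_U:=|\{|DU|\ge1\}|>0$. Then $U\in C^1$, and $\bA(DU)$ is a bounded function of $t$ times $x\,(1-|x|^{p'})_+$. Hence $\partial_tU-\Div\bA(DU)$ is bounded.

Let $\lambda,\rho>0$, $\tau=\lambda^{2-p}\rho^2$ and $n_x,n_t\in\mathbb N$. Take $n_x$ disjoint balls of radius $\rho$ and $n_t$ adjacent intervals of length $2\tau$. On each of the $n_xn_t$ product cylinders place a translate of $\lambda\rho\,U(x/\rho,t/\tau)$. We call the sum $u$ a \emph{block}, and we put $V=n_x\rho^N$ and $H=n_t\tau$. A block can be placed in a cylinder of radius $CV^{1/N}$ and length $2H$. It solves \eqref{sys} with $|f|\le C\lambda^{p-1}/\rho$, and
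\begin{equation}\label{block}
\|Du\|_{L^\sigma L^s}\simeq\lambda V^{\frac1s}H^{\frac1\sigma},\qquad\|f\|_{L^rL^q}\le C\,\frac{\lambda^{p-1}}\rho V^{\frac1q}H^{\frac1r}.
\end{equation}

Suppose that a sequence of blocks $u_j$ satisfies
\begin{equation}\label{sum}
\lambda_j\ge1,\qquad V_j\to0,\qquad\sum_jH_j<\infty,\qquad\sum_j\lambda_j^{s_o}V_jH_j<\infty .
\end{equation}
After discarding finitely many blocks, we place them on disjoint time intervals inside a compact subset of $E_T$. Since $|u_j|\le C\lambda_j\rho_j=C\lambda_j^{p/2}\tau_j^{1/2}$, we have
\[
\sup_t\|u_j(\cdot,t)\|_{L^2}^2+\|Du_j\|_{L^p}^p\le C\lambda_j^pV_jH_j,\qquad\int|u_j|^{2s_o/p}\dz\le C\lambda_j^{s_o}V_jH_j .
\]
So $u=\sum u_j$ converges in $C^0L^2\cap L^pW^{1,p}\cap L^{2s_o/p}$, and $2s_o/p\ge q_o$. If also $f=\sum f_j\in L^1$, then $u$ is a compactly supported admissible solution.

\subsection{Necessity of the conditions}
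\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}]
Put
\[
\phi_1(\theta)=\frac{\kappa_\theta}s-\frac1q+\frac{1-2\theta}N,\qquad\phi_2(\theta)=\frac{\kappa_\theta}\sigma-\frac1r+\theta .
\]
Both functions are affine. If (ii) fails, the segment $\{(\phi_1(\theta),\phi_2(\theta)):0\le\theta\le\frac12\}$ does not meet $[0,\infty)^2$. By strict separation there are $\alpha_1,\alpha_2\ge0$ and $c>0$ such that $\alpha_1\phi_1+\alpha_2\phi_2\le-c$ on $[0,\frac12]$. After a small perturbation we may assume $\alpha_1,\alpha_2>0$. For $\eps=2^{-j}$ take
\[
\lambda_j=\eps^{-\frac{\alpha_1}s-\frac{\alpha_2}\sigma},\qquad\rho_j=\min\Big\{\eps^{\frac{\alpha_1}N},\ \eps^{\frac{\alpha_2}2}\lambda_j^{\frac{p-2}2}\Big\}.
\]
Then $\rho_j^N\le\eps^{\alpha_1}$ and $\tau_j\le\eps^{\alpha_2}$. So we can choose $n_x,n_t$ with $V_j\simeq\eps^{\alpha_1}$ and $H_j\simeq\eps^{\alpha_2}$. Since $s,\sigma>s_o$, condition \eqref{sum} holds. Moreover,
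\[
\frac{\lambda_j^{p-1}}{\rho_j}=\max_{\theta\in\{0,1/2\}}\lambda_j^{\kappa_\theta}\,\eps^{-\alpha_1\frac{1-2\theta}N-\alpha_2\theta}.
\]
By \eqref{block},
\[
\|f_j\|_{L^rL^q}\le C\max_{\theta\in\{0,1/2\}}\eps^{-\alpha_1\phi_1(\theta)-\alpha_2\phi_2(\theta)}\le C2^{-cj},\qquad\|Du_j\|_{L^\sigma L^s}\simeq1 .
\]
Thus $u=\sum u_j$ is an admissible solution with $f\in L^rL^q$. The time intervals are disjoint and $\sigma<\infty$, so $Du\notin L^\sigma L^s$. Since $u$ has compact support, (i) fails.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:glob}]
Put $\theta=\frac1r-\frac\kappa\sigma$ and $\vartheta=\frac1q-\frac\kappa s$. We apply (i) to a single block. By \eqref{block},
\[
1\le C\,n_x^\vartheta\,n_t^\theta\,\rho^{N\vartheta+2\theta-1}\,\lambda^{\kappa_\theta-\kappa}
\]
for all $\lambda,\rho>0$ and all $n_x,n_t\in\mathbb N$. This forces $\vartheta\ge0$, $\theta\ge0$, $N\vartheta+2\theta=1$ and $\kappa=\kappa_\theta$, which is (ii).
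\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lor}(ii)]
For large $j$ let $\lambda_j=1+g^*(c_U2^{-j-1})$. This sequence is nondecreasing, and $(2^{-j/s}\lambda_j)_j\in\ell^{\kappa\gamma}$. In particular $1\le\lambda_j\le C2^{j/s}$. Take blocks with $n_x=n_t=1$ and $\rho_j^N\tau_j=2^{-j}$, that is,
\[
\rho_j^{N+2}=2^{-j}\lambda_j^{p-2},\qquad\tau_j^{\frac{N+2}2}=2^{-j}\lambda_j^{\frac{N(2-p)}2}.
\]
Since $s>s_o$, both $\rho_j$ and $\tau_j$ decay geometrically, and \eqref{sum} holds.

The source $f_j$ is supported on a set of measure $C2^{-j}$ and is bounded by
\[
C\lambda_j^{p-1}/\rho_j=C\lambda_j^\kappa2^{\frac j{N+2}} .
\]
These bounds increase with $j$, and $\frac1q-\frac1{N+2}=\frac\kappa s$. Therefore
\[
\Big\|\sum_jf_j\Big\|_{L^{q,\gamma}}\le C\,\big\|\big((2^{-j/s}\lambda_j)^\kappa\big)_j\big\|_{\ell^\gamma}<\infty .
\]
Finally, $u=\sum u_j$ satisfies $|Du|\ge\lambda_j$ on a set of measure $c_U2^{-j}$. For $c_U2^{-j-1}\le y<c_U2^{-j}$ this gives $|Du|^*(y)\ge\lambda_j\ge g^*(y)$.
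\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} E.~Acerbi and G.~Mingione, \emph{Gradient estimates for a class of parabolic systems}, Duke Math. J. 136 (2007).
\bibitem{ABDM} P.~Andrade, V.~B\"ogelein, F.~Duzaar and K.~Moring, \emph{Calder\'on--Zygmund estimates for parabolic $p$-Laplacian systems with non-divergence form right-hand sides}, arXiv:2604.21727.
\bibitem{AnMo} P.~Andrade and K.~Moring, \emph{Calder\'on--Zygmund estimates for parabolic systems with $p$-growth and non-divergence data}, arXiv:2608.20070.
\bibitem{Ba1} P.~Baroni, \emph{Lorentz estimates for degenerate and singular evolutionary systems}, J. Differential Equations 255 (2013).
\bibitem{Ba2} P.~Baroni, \emph{Lorentz estimates for obstacle parabolic problems}, arXiv:1311.1230.
\bibitem{BDGO} L.~Boccardo, A.~Dall'Aglio, T.~Gallou\"et and L.~Orsina, \emph{Nonlinear parabolic equations with measure data}, J. Funct. Anal. 147 (1997).
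\bibitem{Bo} V.~B\"ogelein, \emph{Global Calder\'on--Zygmund theory for nonlinear parabolic systems}, Calc. Var. Partial Differential Equations 51 (2014).
\bibitem{BDGL} V.~B\"ogelein, F.~Duzaar, U.~Gianazza and N.~Liao, \emph{Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients}, arXiv:2601.08466.
\bibitem{BDGLS} V.~B\"ogelein, F.~Duzaar, U.~Gianazza, N.~Liao and C.~Scheven, \emph{Schauder estimates for parabolic $p$-Laplace systems}, arXiv:2507.15722.
\bibitem{BPS} S.-S.~Byun, J.-T.~Park and P.~Shin, \emph{Global regularity for degenerate/singular parabolic equations involving measure data}, arXiv:1903.07843.
\bibitem{BR} S.-S.~Byun and S.~Ryu, \emph{Weighted Orlicz estimates for general nonlinear parabolic equations over nonsmooth domains}, J. Funct. Anal. 272 (2017).
\bibitem{CP} L.~Caffarelli and I.~Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998).
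\bibitem{CNZ} K.~Chen, Q.-H.~Nguyen and N.~Zhao, \emph{Global Calder\'on--Zygmund theory for parabolic $p$-Laplacian system: the case $1<p\le\frac{2n}{n+2}$}, arXiv:2109.02595.
\bibitem{DHM} G.~Dolzmann, N.~Hungerb\"uhler and S.~M\"uller, \emph{The $p$-harmonic system with measure-valued right hand side}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997).
\bibitem{DK} H.~Dong and D.~Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{DZ} H.~Dong and H.~Zhu, \emph{Gradient estimates for singular parabolic $p$-Laplace type equations with measure data}, arXiv:2111.03050.
\bibitem{Gi} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{Gr} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.
\bibitem{KL} J.~Kinnunen and J.~L.~Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. 102 (2000).
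\bibitem{KM} T.~Kuusi and G.~Mingione, \emph{Riesz potentials and nonlinear parabolic equations}, Arch. Ration. Mech. Anal. 212 (2014).
\bibitem{Sh} R.~E.~Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, Amer. Math. Soc., 1997.
\bibitem{Va} J.~L.~V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford Univ. Press, 2006.
\end{thebibliography}
\end{document}
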